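\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb H}
\newcommand{\KK}{\mathbb K}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\sys}{sys}

\begin{document}

\title[Cobounded discrete groups]{Cobounded discrete groups in infinite-dimensional hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that infinite-dimensional hyperbolic space admits free, properly discontinuous and cobounded isometric actions, answering a question of Sullivan. The same holds for the infinite-dimensional symmetric spaces $X_p(\KK)$ of every finite rank.
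\end{abstract}

\maketitle

\section{Introduction}

A group $\Gamma$ of isometries of a metric space $X$ is \emph{cobounded} if $X/\Gamma$ has finite diameter. We call it \emph{uniformly discrete} if the number
\[
\inj(X/\Gamma)=\tfrac12\inf\{d(x,\gamma x)\mid x\in X,\ \gamma\in\Gamma\setminus\{1\}\}
\]
is positive. Such a group acts freely and properly discontinuously. If $X$ is the separable infinite-dimensional real hyperbolic space $\HH^\infty$, the quotient is then a complete Hilbert manifold of curvature $-1$, and $\inj(X/\Gamma)$ is its injectivity radius. We show that such a manifold can have finite diameter.

\begin{thm}\label{main}
For every $D>0$ there is a uniformly discrete subgroup $\Gamma\subset\Isom(\HH^\infty)$, free of countably infinite rank, such that
\[
\diam(\HH^\infty/\Gamma)\le D\qquad\text{and}\qquad\inj(\HH^\infty/\Gamma)\ge\log\cosh D.
\]
\end{thm}

Whether $\Isom(\HH^\infty)$ has a cobounded subgroup which is discrete in an appropriate sense is a long-standing question. Das, Simmons and Urba\'nski \cite[Section 12.2]{DSU} trace it to Sullivan's IH\'ES seminar \cite[p.~17]{Sullivan} and give two partial answers, both negative. They prove that a cobounded group is never \emph{strongly discrete}, that is, it never acts metrically properly. They also give evidence that no example arises as a direct limit of arithmetic lattices in $\Isom(\HH^n)$. In the positive direction, there are many discrete groups which act cocompactly on a convex subset of $\HH^\infty$, see Monod--Py \cite{MP} and Xu \cite{Xu}, but these subsets are locally compact.

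Five notions of discreteness are distinguished in \cite[Chapter 5]{DSU}: strong, moderate and weak discreteness, and discreteness in the compact-open and uniform operator topologies. A uniformly discrete group satisfies the last four, since every point has a neighbourhood disjoint from all its non-trivial translates. Theorem \ref{main} thus settles the question for each of the notions for which it was open.

Our proof also works in higher rank. Let $\KK$ be the real numbers, the complex numbers or the quaternions, and let $X_p(\KK)$ be the space of positive $p$-planes for a Hermitian form of signature $(p,\infty)$ over $\KK$. It has rank $p$, and $X_1(\RR)=\HH^\infty$. Gromov \cite[Section 6]{Gromov} proposed the study of these spaces. By Duchesne's classification \cite{Du2}, they are the irreducible separable symmetric spaces of non-compact type which have infinite dimension and finite rank. With the metric normalised as in \eqref{distance} below, we obtain the following counterpart of Borel's theorem \cite{Borel} on compact quotients of symmetric spaces.

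\begin{thm}\label{rank}
For all $\KK$, $p\ge1$ and $D>0$ there is a uniformly discrete subgroup $\Gamma\subset\Isom(X_p(\KK))$, free of countably infinite rank, such that
\[
\diam(X_p(\KK)/\Gamma)\le D\qquad\text{and}\qquad\inj(X_p(\KK)/\Gamma)\ge\frac{p+1}{2p}\log\cosh D.
\]
\end{thm}

By contrast, lattices in $\mathrm O(p,q)$ with $2\le p<q<\infty$ have property (T), and so are never free.

The outline of the proof comes from the construction of lattices in Banach spaces, see Rogers \cite{Rogers}, Dilworth--Odell--Schlumprecht--Zs\'ak \cite{DOSZ} and De Bernardi--Russo--Somaglia \cite{DRS}. One runs through a dense sequence of points and, whenever a point is far from the current lattice, adds a generator close to it but displaced in a new direction. In that setting the generators are commuting translations. In ours we must also choose their rotational parts, and control every word in the generators at every point of the space.

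To do so we enlarge the space together with the group. Given an action of $\Gamma$, two points $a,b$ and a number $r>0$, we construct an action of $\Gamma*\langle t\rangle$ on a larger space of the same rank, with three properties:
\begin{enumerate}
\item The point $tb$ is at distance $r$ from $a$.
\item The new conjugacy classes have translation length bounded below.
\item Every new element moves the old space a distance at least $r$ away from itself.
\end{enumerate}
These are Propositions \ref{prop-close}, \ref{prop-systole} and \ref{prop-far}. Translation lengths do not change when the space is enlarged. This is why the bound in (2) survives infinitely many steps, and holds even at points which are created later.

The same construction solves the simultaneous packing and covering problem in $\HH^\infty$. The analogous constant for Hilbert space is $\sqrt2$; see \cite{DRS}.

\begin{thm}\label{sharp}
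Let $D>0$. If $A\subset\HH^\infty$ satisfies $d(x,A)\le D$ for all $x\in\HH^\infty$, then
\[
\inf\{\cosh d(a,a')\mid a,a'\in A,\ a\neq a'\}\le\cosh^2D.
\]
There is such a set $A$ for which equality holds and which is an orbit of a uniformly discrete group.
\end{thm}

In particular, a manifold $\HH^\infty/\Gamma$ of diameter at most $D$ has injectivity radius less than $\log\cosh D+\frac12\log2$. Theorem \ref{main} is therefore optimal up to the additive constant $\frac12\log 2$.

\begin{rem}
Our enlargement is a matrix-valued version of a known gluing principle, by which kernels are multiplied along a tree. For positive definite functions on free products this goes back to Bo\.zejko \cite{Bozejko}. In real hyperbolic geometry it underlies the embeddings of trees by Burger--Iozzi--Monod \cite{BIM}, and of free products of hyperbolic spaces by Monod \cite{Monod}. We prove the version that we need in full.
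\end{rem}

After fixing notation, we deduce Theorems \ref{main} and \ref{rank} from properties (1)--(3) in Section \ref{sec-main}. Section \ref{sec-index} contains the necessary linear algebra. The enlargement is constructed in Section \ref{sec-free}, and its three properties are established in Section \ref{sec-proofs}. Theorem \ref{sharp} is proved in Section \ref{sec-sharp}.

\section*{Notation}

Fix $\KK$ and $p$. Vector spaces are right $\KK$-vector spaces, and Hermitian forms are linear in the second variable. On $\KK^p$ we use the standard positive form $\alpha^*\beta$.

Let $B$ be a Hermitian form on a vector space $V$. For a linear map $x\colon\KK^p\to V$, define $x^*\colon V\to\KK^p$ by $\alpha^*(x^*v)=B(x\alpha,v)$. If $y$ is another such map, then $x^*y$ is a $p\times p$ matrix. We call $x$ a \emph{frame} if $x^*x=I$.

We say that $V$ is a \emph{space of index $p$} if it comes with a frame $o$ such that $B$ is negative definite on $\ker o^*$, and $V$ is separable for the norm given by
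\[
\|v\|^2=2|o^*v|^2-B(v,v).
\]
This norm is obtained by changing the sign of $B$ on $\ker o^*$, so $|B(u,v)|\le\|u\|\|v\|$. We do not require $V$ to be complete.

Let $X(V)$ be the set of $p$-dimensional subspaces of $V$ on which $B$ is positive definite. These are the images of the frames, and we use the same letter for a frame and its image. If $x,y$ are frames, the singular values of $x^*y$ depend only on their images, and are at least $1$ by Fact \ref{fact-frame} below. Writing them as $\cosh\lambda_1,\dots,\cosh\lambda_p$ with $\lambda_i\ge0$, we set
\begin{equation}\label{distance}
d(x,y)=\Big(\frac1p\sum_{i=1}^p\lambda_i^2\Big)^{1/2}.
\end{equation}
Up to isomorphism there is one complete infinite-dimensional space $V$ of index $p$. For this space $X(V)=X_p(\KK)$, and $d$ is the Riemannian distance, suitably scaled \cite{Du1}. For $p=1$ we have the usual formula $\cosh d(x,y)=|x^*y|$.

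An \emph{action} $(\Gamma,V)$ is a linear action of a countable group $\Gamma$ on a space $V$ of index $p$, preserving $B$. It induces an isometric action on $X(V)$. An action $(\Gamma',V')$ \emph{extends} $(\Gamma,V)$ if $\Gamma\subset\Gamma'$ and $V\subset V'$, compatibly with the forms, the base frames and the actions of $\Gamma$.

The \emph{translation length} of $\gamma\in\Gamma$ and the \emph{systole} of the action are
\[
\tau(\gamma)=\lim_{n\to\infty}\frac1n\,d(x,\gamma^nx)\qquad\text{and}\qquad\sys(\Gamma)=\inf_{\gamma\ne1}\tau(\gamma),
\]
with $\sys(\{1\})=\infty$. By the triangle inequality the limit exists, is independent of $x$, and satisfies
\begin{equation}\label{displacement}
d(x,\gamma x)\ge\tau(\gamma)\qquad\text{for all }x\in X(V).
\end{equation}
Being independent of $x$, it is invariant under conjugation and does not change when the action is extended.

\section{Cobounded actions}\label{sec-main}

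Let $(\Gamma,V)$ be an action, let $a,b$ be frames in $V$, and let $r>0$. In Section \ref{sec-free} we construct an action $(\Gamma',V')$ extending $(\Gamma,V)$, where
\[
\Gamma'=\Gamma*\langle t\rangle
\]
and $t$ has infinite order. We call it the \emph{free extension with data $(a,b,r)$}. Its properties are stated in terms of
\[
h=d(a,\Gamma b)=\inf_{g\in\Gamma}d(a,gb),
\]
and are proved in Section \ref{sec-proofs}.

\begin{prop}\label{prop-close}
In the free extension, $d(a,tb)=r$.
\end{prop}

\begin{prop}\label{prop-systole}
The systole of the free extension satisfies
\[
\sys(\Gamma')\ge\min\Big\{\sys(\Gamma),\ 2\log\cosh r,\ \log\cosh r+\frac1p\log\cosh h\Big\}.
\]
\end{prop}

\begin{prop}\label{prop-far}
Let $\gamma\in\Gamma'\setminus\Gamma$. Then $d(x,\gamma y)\ge r$ for all $x,y\in X(V)$. If $p=1$, then also
\[
\cosh d(b,\gamma b)\ge\cosh r\cdot\min\{\cosh r,\cosh h\}.
\]
\end{prop}

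From these propositions we deduce that every action extends to a cobounded one, with control on the systole. Let $F_\infty$ be the free group of countably infinite rank.

\begin{thm}\label{relative}
Let $(\Gamma_0,V_0)$ be an action and let $D>0$. There is an action $(\Gamma,V)$ extending it, with $\Gamma=\Gamma_0*F_\infty$ and with $V$ complete and infinite-dimensional, such that
\begin{enumerate}
\item[(a)] $d(x,\Gamma y)\le D$ for all $x,y\in X(V)$,
\item[(b)] $\sys(\Gamma)\ge\min\{\sys(\Gamma_0),\,(1+\frac1p)\log\cosh D\}$, and
\item[(c)] $d(x,\gamma y)\ge D$ for all $x,y\in X(V_0)$ and $\gamma\in\Gamma\setminus\Gamma_0$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\sigma$ be the right-hand side of (b). Fix a surjection $m\mapsto(k_m,i_m,j_m)$ from $\NN=\{0,1,\dots\}$ onto $\NN^3$ with $k_m\le m$ for all $m$. We construct actions $(\Gamma_m,V_m)$, each extending the previous one, with $\sys(\Gamma_m)\ge\sigma$. As soon as $V_m$ is defined, we choose a sequence of frames $(x_{m,i})_{i\in\NN}$ which is dense in $X(V_m)$, using Fact \ref{fact-metric}.

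Suppose that $(\Gamma_m,V_m)$ has been constructed. The frames
\[
a_m=x_{k_m,i_m}\qquad\text{and}\qquad b_m=x_{k_m,j_m}
\]
have already been chosen, and lie in $V_m$. Set
\[
r_m=\begin{cases}D&\text{if }d(a_m,\Gamma_mb_m)>D,\\ 2D&\text{otherwise,}\end{cases}
\]
and let $(\Gamma_{m+1},V_{m+1})$ be the free extension of $(\Gamma_m,V_m)$ with data $(a_m,b_m,r_m)$. In the second case the new generator serves only to keep the rank growing. We have
\begin{equation}\label{pair}
d(a_m,\Gamma_{m+1}b_m)\le D,
\end{equation}
by Proposition \ref{prop-close} in the first case and by assumption in the second. Proposition \ref{prop-systole} gives $\sys(\Gamma_{m+1})\ge\sigma$. Here we use $h>D$ in the first case, and $\cosh2D\ge\cosh^2D$ in the second. This completes the induction.

The group $\Gamma=\bigcup_m\Gamma_m=\Gamma_0*F_\infty$ acts on $V_\infty=\bigcup_mV_m$, which is again a space of index $p$. It is infinite-dimensional by Lemma \ref{lem-index}. By Fact \ref{fact-complete} the action extends to the completion $V$ of $V_\infty$.

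Every frame in $V_\infty$ lies in some $V_m$, and $X(V_\infty)$ is dense in $X(V)$ by Fact \ref{fact-metric}. Hence the pairs $(a_m,b_m)$ are dense in $X(V)\times X(V)$. The function $(x,y)\mapsto d(x,\Gamma y)$ is $1$-Lipschitz in each variable, so (a) follows from \eqref{pair}.

Every element of $\Gamma$ lies in some $\Gamma_m$, and its translation length can be computed in $X(V_m)$. This gives (b). Finally, an element of $\Gamma\setminus\Gamma_0$ lies in $\Gamma_{m+1}\setminus\Gamma_m$ for some $m$. Since $r_m\ge D$, Proposition \ref{prop-far} gives (c).
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{rank}]
Apply Theorem \ref{relative} to the trivial group acting on $V_0=\KK^p$. We obtain an isometric action of $F_\infty$ on $X(V)=X_p(\KK)$. By (a) the quotient has diameter at most $D$. By (b) and \eqref{displacement}, every non-trivial element moves every point by at least $(1+\frac1p)\log\cosh D$. In particular the action is faithful. This proves Theorem \ref{rank}, and Theorem \ref{main} is the case $p=1$, $\KK=\RR$.
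\end{proof}

\begin{rem}
We may also start from the holonomy $\Gamma_0\subset\mathrm O(1,n)$ of a closed hyperbolic manifold. By (c), every closed hyperbolic manifold then embeds as a totally geodesic submanifold in a manifold $\HH^\infty/\Gamma$ of finite diameter and positive injectivity radius. So the groups need not be free. All of our examples are, however, infinitely generated, and we do not know whether finitely generated ones exist.
\end{rem}

\section{Spaces of index $p$}\label{sec-index}

In this section $V$ is a space of index $p$. Everything here is standard, and we include the short proofs.

\subsection{Frames and completions}

\begin{fact}\label{fact-frame}
For every frame $x$, the form $B$ is negative definite on $\ker x^*$, and $B(v,v)\le|x^*v|^2$ for all $v\in V$. If $y$ is another frame, then $|x^*y\alpha|\ge|\alpha|$ for all $\alpha\in\KK^p$.
\end{fact}

\begin{proof}
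Suppose that $v\in\ker x^*$ is non-zero and $B(v,v)\ge0$. Then $B$ is positive semidefinite on the $(p+1)$-dimensional space spanned by $v$ and the image of $x$. This space meets $\ker o^*$ non-trivially, a contradiction. The second claim follows from the orthogonal decomposition $v=xx^*v+(v-xx^*v)$. The third is the case $v=y\alpha$ of the second.
\end{proof}

\begin{fact}\label{fact-complete}
The completion $\bar V$ is a space of index $p$, and every action on $V$ extends to $\bar V$.
\end{fact}

\begin{proof}
The space $\bar V$ is the orthogonal sum of the image of $o$ and the Hilbert space completion of $\ker o^*$, so it has index $p$. If a linear bijection $g$ of $V$ preserves $B$, then
\[
\|gv\|^2=2|(g^{-1}o)^*v|^2-B(v,v)\le C_g\|v\|^2
\]
for some constant $C_g$, because $B$ is bounded. Thus $g$ and $g^{-1}$ extend continuously to $\bar V$.
\end{proof}

\begin{fact}\label{fact-metric}
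The function $d$ is a metric on $X(V)$. The space $X(V)$ is separable, and is dense in $X(\bar V)$.
\end{fact}

\begin{proof}
Any three points lie in $X(U)$ for a finite-dimensional subspace $U$ containing the image of $o$. The form on $U$ has signature $(p,q)$ for some $q$, and \eqref{distance} is the classical formula for the distance in the symmetric space $X(U)$. So $d$ is a metric.

If frames $x_n$ converge in norm to a frame $x$, then $x^*x_n\to I$, and hence $d(x,x_n)\to0$. Thus $X(V)$ is a continuous image of a subset of $V^p$, and is separable. Finally, a frame $x$ in $\bar V$ is a limit of linear maps $z_n\colon\KK^p\to V$. Since $z_n^*z_n\to I$, the maps $z_n(z_n^*z_n)^{-1/2}$ are defined for large $n$. They are frames in $V$ and converge to $x$.
\end{proof}

\subsection{The determinant}

For a $p\times p$ matrix $M$ over $\KK$, let $\Delta(M)$ be the product of its singular values. The absolute value of the determinant of $M$, as a real linear map, is $\Delta(M)^{\dim_\RR\KK}$. Hence $\Delta(MN)=\Delta(M)\Delta(N)$. For $x,y\in X(V)$ we set, in the notation of \eqref{distance},
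\[
\delta(x,y)=\frac1p\log\Delta(x^*y)=\frac1p\sum_{i=1}^p\log\cosh\lambda_i.
\]
We have $0\le\log\cosh\lambda_i\le\lambda_i$, and $d(x,y)$ lies between the mean and the maximum of the $\lambda_i$. Therefore
\begin{equation}\label{delta}
0\le\frac1p\log\cosh d(x,y)\le\delta(x,y)\le d(x,y).
\end{equation}

\section{Free extension}\label{sec-free}

Fix an action $(\Gamma,V)$, frames $a,b$ in $V$ and $r>0$. Let $c=\cosh r>1$ and $\Gamma'=\Gamma*\langle t\rangle$. We define an invariant Hermitian form on the induced representation of $\Gamma'$, and show that it still has index $p$.

\subsection{The form}

Every $\gamma\in\Gamma'$ has a unique \emph{normal form}
\begin{equation}\label{normal}
\gamma=g_0t^{\varepsilon_1}g_1\cdots t^{\varepsilon_k}g_k,
\end{equation}
where $k\ge0$, $g_i\in\Gamma$, $\varepsilon_i=\pm1$, and $g_i\ne1$ whenever $0<i<k$ and $\varepsilon_{i+1}=-\varepsilon_i$. We call $k$ the \emph{length} of $\gamma$. Define operators on $V$ by
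\[
T_{1}=c\,ab^*,\qquad T_{-1}=c\,ba^*,\qquad\Phi(\gamma)=g_0T_{\varepsilon_1}g_1\cdots T_{\varepsilon_k}g_k.
\]
The first two are adjoint to each other, since
\[
B(v,T_1v')=c\,(a^*v)^*(b^*v')=B(T_{-1}v,v').
\]
Multiplying $\gamma$ on either side by an element of $\Gamma$ changes only $g_0$ or $g_k$, and inverting $\gamma$ reverses its normal form. It follows that
\begin{equation}\label{phi}
\Phi(g\gamma g')=g\,\Phi(\gamma)\,g'\qquad\text{and}\qquad B(v,\Phi(\gamma)v')=B(\Phi(\gamma^{-1})v,v')
\end{equation}
for all $g,g'\in\Gamma$, $\gamma\in\Gamma'$ and $v,v'\in V$.

Let $V'$ be the algebraic induced representation
\[
V'=\bigoplus_{\gamma\Gamma\in\Gamma'/\Gamma}\gamma V.
\]
Its elements are finite sums of vectors $\gamma v$ with $v\in V$, where $(\gamma g)v=\gamma(gv)$ for $g\in\Gamma$. The group $\Gamma'$ acts by left multiplication, and we identify $V$ with the summand of the trivial coset. Set
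\begin{equation}\label{form}
B(\gamma v,\gamma'v')=B\big(v,\Phi(\gamma^{-1}\gamma')v'\big),
\end{equation}
and extend additively. The first identity in \eqref{phi} shows that this is well defined, and the second that it is Hermitian. The form is $\Gamma'$-invariant by construction, and restricts to the given form on $V$.

\subsection{The index}

\begin{lem}\label{lem-index}
With the form \eqref{form} and the frame $o$, the space $V'$ is an infinite-dimensional space of index $p$.
\end{lem}

\begin{proof}
The dimension is infinite because $\Gamma'/\Gamma$ is infinite. Let $S$ be the set of elements whose normal form \eqref{normal} has $k\ge1$ and $g_k=1$. Then $S\cup\{1\}$ is a set of representatives for $\Gamma'/\Gamma$. For $w\in S$ write
\[
w=w't^\varepsilon,\qquad w'=g_0t^{\varepsilon_1}\cdots t^{\varepsilon_{k-1}}g_{k-1},\qquad\varepsilon=\varepsilon_k.
\]
Let $w^-\in S\cup\{1\}$ represent the coset $w'\Gamma$. It has length $k-1$, and $w'V=w^-V$. Define a linear map $n_w\colon V\to V'$ by
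\[
n_w(v)=wv-w'(T_\varepsilon v).
\]
By induction on the length, $V$ and the spaces $n_w(V)$ span $V'$. We show that these spaces are pairwise orthogonal, and that each $n_w(V)$ is negative definite.

First we claim that, for $u\in S\cup\{1\}$,
\begin{equation}\label{orthogonal}
n_w(V)\perp uV\quad\text{unless the normal form of $u$ begins with that of $w$.}
\end{equation}
Put $z=u^{-1}w'$. By \eqref{form},
\[
B(uv',n_w(v))=B\big(v',(\Phi(zt^\varepsilon)-\Phi(z)T_\varepsilon)v\big).
\]
This vanishes if appending $t^\varepsilon$ to the normal form of $z$ gives a normal form. Otherwise the normal form of $z$ ends in $t^{-\varepsilon}$, with trivial last $\Gamma$-letter. The normal form of $z^{-1}$ is then $t^\varepsilon z_1$ for some word $z_1$, and $u=w't^\varepsilon z_1$. This expression for $u$ is a normal form, since each $\Gamma$-letter lying between two $t$-letters does so already in $w't^\varepsilon$ or in $t^\varepsilon z_1$. Thus $u$ begins with $w$, and \eqref{orthogonal} is proved.

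Taking $u=1$ gives $n_w(V)\perp V$. Now let $u,w\in S$ be distinct, with the length of $u$ at most that of $w$. Neither $u$ nor $u^-$ begins with $w$, and $n_u(V)\subset uV+u^-V$. Hence $n_u(V)\perp n_w(V)$.

Taking $u=w^-$ in \eqref{orthogonal} shows that the decomposition $wv=n_w(v)+w'(T_\varepsilon v)$ is orthogonal. Write $T_\varepsilon=c\,ef^*$, where $(e,f)$ is $(a,b)$ or $(b,a)$. Since $B$ is invariant and $e$ is a frame,
\begin{equation}\label{negative}
B(n_w(v),n_w(v))=B(v,v)-B(T_\varepsilon v,T_\varepsilon v)=B(v,v)-c^2|f^*v|^2.
\end{equation}
By Fact \ref{fact-frame} this is negative for $v\ne0$. Indeed, if $f^*v\ne0$ it is at most $(1-c^2)|f^*v|^2<0$, and if $f^*v=0$ it equals $B(v,v)<0$.

The kernel of $o^*$ in $V'$ is therefore the orthogonal sum of its kernel in $V$ and the negative definite spaces $n_w(V)$. So it is negative definite. Finally, \eqref{negative} shows that each $n_w$ is bounded. Since $V$ is separable and $S$ is countable, $V'$ is separable.
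\end{proof}

Thus $(\Gamma',V')$ is an action extending $(\Gamma,V)$. This is the free extension with data $(a,b,r)$.

\section{Proofs of the propositions}\label{sec-proofs}

All three propositions come from one product formula. Let $\gamma$ have normal form \eqref{normal} with $k\ge1$. Write $T_{\varepsilon_i}=c\,e_if_i^*$, so that $(e_i,f_i)$ is $(a,b)$ if $\varepsilon_i=1$ and $(b,a)$ if $\varepsilon_i=-1$. For frames $x,y$ in $V$, the definition \eqref{form} gives $x^*(\gamma y)=x^*\Phi(\gamma)y$, that is,
\begin{equation}\label{product}
x^*(\gamma y)=c^k\,(x^*g_0e_1)(f_1^*g_1e_2)\cdots(f_{k-1}^*g_{k-1}e_k)(f_k^*g_ky).
\end{equation}
Each factor in parentheses is the matrix of a pair of frames in $V$.

\subsection{The new generator}

\begin{proof}[Proof of Proposition \ref{prop-close}]
By \eqref{product} we have $a^*(tb)=c\,(a^*a)(b^*b)=cI$. All the numbers $\lambda_i$ in \eqref{distance} are therefore equal to $r$, and $d(a,tb)=r$.
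\end{proof}

\subsection{Bound on the systole}

\begin{proof}[Proof of Proposition \ref{prop-systole}]
Let $\gamma\in\Gamma'$ be non-trivial. If $\gamma$ is conjugate into $\Gamma$, then $\tau(\gamma)\ge\sys(\Gamma)$. Otherwise replace $\gamma$ by a conjugate of least length $k\ge1$. After a further conjugation by an element of $\Gamma$, its normal form is
\[
\gamma=t^{\varepsilon_1}g_1\cdots t^{\varepsilon_k}g_k.
\]
If $\varepsilon_k=-\varepsilon_1$, then $g_k\neq1$ by the minimality of $k$. So the normal form of $\gamma^n$ is obtained by repeating that of $\gamma$. Setting $e_{k+1}=e_1$, we get from \eqref{product} that
\[
e_1^*(\gamma^ne_1)=c^{kn}\big((f_1^*g_1e_2)\cdots(f_k^*g_ke_{k+1})\big)^n.
\]
By \eqref{delta} and the multiplicativity of $\Delta$,
\[
d(e_1,\gamma^ne_1)\ge\delta(e_1,\gamma^ne_1)=n\Big(k\log c+\sum_{i=1}^k\delta(f_i,g_ie_{i+1})\Big).
\]
The terms of the sum are non-negative. Hence $\tau(\gamma)\ge2\log c$ if $k\ge2$. If $k=1$, the only term is $\delta(b,g_1a)$ or $\delta(a,g_1b)$. Both $d(b,g_1a)$ and $d(a,g_1b)$ are at least $h$, so \eqref{delta} gives $\tau(\gamma)\ge\log c+\frac1p\log\cosh h$.
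\end{proof}

\subsection{Separation of translates}

\begin{proof}[Proof of Proposition \ref{prop-far}]
By Fact \ref{fact-frame}, none of the factors in parentheses in \eqref{product} decreases the length of a vector. All singular values of $x^*(\gamma y)$ are therefore at least $c^k\ge\cosh r$, and $d(x,\gamma y)\ge r$.

Now let $p=1$ and $x=y=b$. If $k\ge2$, we have just seen that $\cosh d(b,\gamma b)\ge c^2$. If $k=1$, then
\[
\cosh d(b,\gamma b)=c\cdot\cosh d(b,g_0e_1)\cdot\cosh d(f_1,g_1b).
\]
One of $e_1$ and $f_1$ is $a$, so one of the two distances on the right is at least $h$.
\end{proof}

This completes the proofs of Theorems \ref{main}, \ref{rank} and \ref{relative}.

\section{Packing and covering}\label{sec-sharp}

We now take $p=1$ and $\KK=\RR$, and identify $\HH^\infty$ with one sheet of the hyperboloid $B(x,x)=1$. Then $\cosh d(x,y)=B(x,y)$.

\begin{lem}\label{lem-many}
Let $A\subset\HH^\infty$ satisfy $d(x,A)\le D$ for all $x$. For every $R>D$, some ball of radius $R$ contains infinitely many points of $A$.
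\end{lem}

\begin{proof}
Let $\rho=\sup_xd(x,A)\le D$ and $\eta=\frac12(R-\rho)$. Choose $x$ with
\[
\cosh\eta\cdot\cosh d(x,A)>\cosh\rho,
\]
and suppose that the set $A_x=\{a\in A\mid d(x,a)<R\}$ is finite. As the dimension is infinite, there is a vector $u$ with $B(u,u)=-1$ which is orthogonal to $x$ and to $A_x$. The point $x'=x\cosh\eta+u\sinh\eta$ is at distance $\eta$ from $x$. For $a\in A_x$ we have
\[
\cosh d(x',a)=\cosh\eta\cdot\cosh d(x,a)\ge\cosh\eta\cdot\cosh d(x,A)>\cosh\rho.
\]
For all other $a\in A$ we have $d(x',a)\ge R-\eta>\rho$. Thus $d(x',A)>\rho$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $R>D$ and $n\ge2$. By Lemma \ref{lem-many} there are distinct points $a_1,\dots,a_n\in A$ within distance $R$ of a point $x$. Write $a_i=\alpha_ix+v_i$ with $v_i\perp x$, and give $x^\perp$ the scalar product $\langle\cdot,\cdot\rangle=-B$. Then $1\le\alpha_i\le\cosh R$ and $|v_i|\le\sinh R$. Expanding $|v_1+\dots+v_n|^2\ge0$, we find $i\ne j$ with $\langle v_i,v_j\rangle\ge-\sinh^2R/(n-1)$. For this pair,
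\[
\cosh d(a_i,a_j)=\alpha_i\alpha_j-\langle v_i,v_j\rangle\le\cosh^2R+\frac{\sinh^2R}{n-1}.
\]
Letting $n\to\infty$ and then $R\to D$ proves the inequality.

For the equality case, run the construction in the proof of Theorem \ref{relative} with $\Gamma_0$ trivial and $V_0=\RR$, but take $b_m=o$ at every step. The estimate for the systole is unchanged, so the resulting group $\Gamma\subset\Isom(\HH^\infty)$ is uniformly discrete. The points $a_m$ are dense, so \eqref{pair} gives $d(x,\Gamma o)\le D$ for all $x\in\HH^\infty$.

A non-trivial $\gamma\in\Gamma$ lies in $\Gamma_{m+1}\setminus\Gamma_m$ for some $m$. If $r_m=D$, then $d(a_m,\Gamma_mo)>D$, and Proposition \ref{prop-far} gives $\cosh d(o,\gamma o)\ge\cosh^2D$. If $r_m=2D$, it gives $\cosh d(o,\gamma o)\ge\cosh2D\ge\cosh^2D$. Hence equality holds for $A=\Gamma o$.
\end{proof}

\end{document}
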